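\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\orig}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\pair}[2]{\langle{#1},{#2}\rangle}
\begin{document}
\title{Volume and Gorenstein index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B20 (Primary); 14M25, 14J45 (Secondary)}
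\begin{abstract}
We determine the largest volume of a Fano polytope of given dimension and Gorenstein index $\ell$, and show that for $\ell\geq2$ it is attained by a unique simplex. In dimension two the maximum is $2(\ell+1)^2$. This answers in the negative a question of Kasprzyk, Kreuzer, and Nill, who asked whether the volume can grow cubically in $\ell$. We also determine, in every dimension $d\geq5$, the largest value of $\Vol(P)\Vol(P^\vee)$ over all lattice polytopes $P$ for which $\ell P^\vee$ is a lattice polytope. This includes the case of reflexive polytopes.
\end{abstract}
\maketitle

\section{Introduction}
Let $N$ be a lattice of rank $d\geq2$ with dual lattice $M$, and let $P\subset N_\R$ be a lattice polytope with the origin in its interior. Write $P^\vee:=\{m\in M_\R\mid\pair{m}{x}\geq-1\text{ for all }x\in P\}$, and let $\Vol$ denote $d!$ times Euclidean volume. If the vertices of $P$ are primitive then $P$ is a \emph{Fano polytope}, and its spanning fan defines a toric Fano variety $X_P$. The \emph{Gorenstein index} of $P$ is the least positive integer $\ell$ such that $\ell P^\vee$ is a lattice polytope, that is, such that $\ell K_{X_P}$ is Cartier. The volumes $\Vol(P)$ and $\Vol(P^\vee)$ are the stringy Euler number~\cite{BS17} and the anticanonical degree of $X_P$. Set $t_1:=\ell$ and $t_{i+1}:=t_i(t_i+1)$. We prove that a Fano polytope of Gorenstein index $\ell\geq2$ satisfies
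\begin{equation}\label{eq:intro_volume}
\Vol(P)\leq 2t_d^2/\ell^2,
\end{equation}
with equality for exactly one polytope (Theorem~\ref{thm:fano}). In dimension $d\geq5$, and more generally whenever $t_{d-1}\geq42$, we prove that
\begin{equation}\label{eq:intro_product}
\Vol(P)\Vol(P^\vee)\leq t_{d+1}^2/\ell^{d+2}
\end{equation}
for all $\ell\geq1$ and all lattice polytopes $P$ such that $\ell P^\vee$ is a lattice polytope. Again equality holds for exactly one polytope (Theorem~\ref{thm:product}).

For simplices both inequalities are due to Nill~\cite{Nil07} when $\ell=1$ and to B\"auerle~\cite{Bau23} in general; see also~\cite{AKN15}. For arbitrary reflexive polytopes of dimension $d\geq4$, \eqref{eq:intro_volume} is a theorem of Balletti, Kasprzyk, and Nill~\cite{BKN22}. They deduce it from a bound on the degree of a canonical toric Fano variety, which Zou~\cite{Zou24} extended to $\frac1\ell$-log canonical singularities. A bound of that form, applied to $\ell P^\vee$, exceeds~\eqref{eq:intro_volume} by a factor of $\ell$. This gap is already present for polygons. Kasprzyk, Kreuzer, and Nill~\cite[\S4]{KKN10} gave a cubic bound, later improved by Bohnert~\cite{Boh23} to $2\ell(\ell+1)^2$, and asked whether the volume of a Fano polygon can really grow cubically in its index. By Corollary~\ref{cor:polygons} it cannot. As far as we know, outside the range of the computer classifications~\eqref{eq:intro_product} was known only for simplices, even when $\ell=1$.

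We triangulate the boundary of $Q:=\ell P^\vee$. Since the vertices of $P$ are primitive, every facet of $Q$ lies at height $\ell$, and so every cone of this crepant subdivision has multiplicity at least~$\ell$. This supplies the missing factor, provided that $P$ can be enclosed in a suitable simplex built from these cones. Using the centroid of $P$ we show that, once $\Vol(P)$ is large, two adjacent cones give such a simplex (Proposition~\ref{prop:wall}). The argument also gives a short proof of the degree bounds of~\cite{BKN22,Zou24} (Remark~\ref{rem:degree}). We obtain~\eqref{eq:intro_product} by comparing the simplices that enclose $P$ and $Q$.

\section{Relations in a lattice polytope}\label{sec:relations}
\begin{notation}
Fix integers $d\geq2$ and $\ell\geq1$. Let $t_i$ be as above and let $s_i:=t_i+1$, so that
\begin{equation}\label{eq:sylvester}
\frac1{s_1}+\cdots+\frac1{s_j}=\frac1\ell-\frac1{t_{j+1}},\qquad s_1\cdots s_j=\frac{t_{j+1}}{\ell}.
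\end{equation}
We abbreviate $U:=t_{d-1}$ and $T:=t_d=U(U+1)$.
\end{notation}

\begin{definition}
Let $\Lambda$ be a lattice of any rank. A lattice polytope $Q\subset\Lambda_\R$ is \emph{$\frac1\ell$-lc} if the interior of $Q$ meets $\ell\Lambda$ precisely in $\orig$. A \emph{relation} of length $j\geq0$ in $Q$ is an equation
\begin{equation}\label{eq:relation}
b_1m_1+\cdots+b_jm_j+rm=\orig,
\end{equation}
where $m_1,\ldots,m_j$ are linearly independent lattice points of $Q$, where $m$ is any point of $Q$, and where $b_1,\ldots,b_j,r$ are non-negative real numbers with sum $1/\ell$.
\end{definition}

Linear independence forces $r>0$. Since $Q$ is convex, any of the terms $b_im_i$ can be absorbed into the last term to give a shorter relation. We shall use the following form of the majorisation inequality.

\begin{lemma}\label{lem:majorisation}
Let $b_1\geq\cdots\geq b_n>0$ and $\sigma_1,\ldots,\sigma_n>0$, and set $D_k:=\sum_{i\leq k}(\sigma_i-b_i)$. If $D_k\geq0$ for all $k<n$, and $D_n\leq0$, then $b_1\cdots b_n\geq\sigma_1\cdots\sigma_n$.
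\end{lemma}

\begin{proof}
Summation by parts gives
\[
\sum_{i=1}^n\log\frac{\sigma_i}{b_i}\leq\sum_{i=1}^n\frac{\sigma_i-b_i}{b_i}=\sum_{k=1}^{n-1}D_k\left(\frac1{b_k}-\frac1{b_{k+1}}\right)+\frac{D_n}{b_n}\leq0.\qedhere
\]
\end{proof}

The next result is known, and we include the proof in the form that we need. The first inequality is the product--sum inequality of Averkov~\cite{Ave12}; see~\cite[\S3]{Zou24} for general $\ell$. The second follows by Soundararajan's argument~\cite{Sou05}; compare~\cite{AKN15,Amb16}.

\begin{lemma}\label{lem:relation}
A relation~\eqref{eq:relation} in a $\frac1\ell$-lc polytope satisfies $b_1\cdots b_j\leq\ell r$ and $r\geq1/t_{j+1}$.
\end{lemma}

\begin{proof}
Both are equalities when $j=0$, so let $j\geq1$. Suppose that $b_1\cdots b_j>\ell r$. For $z\in\R^j$ write $Z:=\sum z_i$. The linear forms $z_i-\ell b_iZ$ have determinant $1-\ell\sum b_i=\ell r$. By Minkowski's theorem there is a non-zero $z\in\Z^j$ with $\abs{z_i-\ell b_iZ}<b_i$ for all $i$, and we may assume that $Z\geq0$. Then
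\[
-\ell\sum z_im_i=\sum\ell(b_i+\ell b_iZ-z_i)\,m_i+\ell(1+\ell Z)r\,m.
\]
The coefficients on the right are positive and sum to one. After subtracting a small multiple of~\eqref{eq:relation} they are positive with sum less than one. Hence the left-hand side is a non-zero point of $\ell\Lambda$ in the interior of $Q$, a contradiction.

We prove the second inequality by induction on $j$. Discarding zero terms, we may assume that $b_1\geq\cdots\geq b_j>0$. By induction and~\eqref{eq:sylvester} we have $\sum_{i\leq k}b_i\leq\sum_{i\leq k}1/s_i$ for $k<j$. If $r<1/t_{j+1}$ then the opposite inequality holds for $k=j$. Lemma~\ref{lem:majorisation} then gives $b_1\cdots b_j\geq\ell/t_{j+1}>\ell r$, which is impossible.
\end{proof}

\begin{definition}
A sequence $b_1\geq\cdots\geq b_d>0$ with sum $1/\ell$ is \emph{admissible} if $b_k+\cdots+b_d\geq1/t_k$ for $1\leq k\leq d$.
\end{definition}

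Consider a relation of length $d-1$ in a $\frac1\ell$-lc polytope such that $r\leq b_i$ for all $i$. By Lemma~\ref{lem:relation}, its coefficients $(b_1,\ldots,b_{d-1},r)$ form an admissible sequence after reordering the $b_i$.

\begin{prop}\label{prop:admissible}
Let $(b_1,\ldots,b_d)$ be admissible, and set $G:=b_1\cdots b_d$. Then:
\begin{enumerate}
\item\label{item:rho}
$G\geq\frac\ell U\left(\frac1U-\rho\right)\rho$ whenever $0<\rho\leq b_d$ and $\rho<1/U$;
\item\label{item:minimum}
$G\geq\ell/T^2$;
\item\label{item:equal}
If $b_{d-1}=b_d$ then $G\geq\ell/(4U^3)$;
\item\label{item:stability}
If $U\geq2$ and $G\leq(1+\kappa)\ell/T^2$, where $0\leq\kappa<\frac1{24}$, then $b_k\geq(1-4\kappa)/s_k$ for all $k<d$.
\end{enumerate}
\end{prop}

\begin{proof}
For~\eqref{item:rho} apply Lemma~\ref{lem:majorisation} with $\sigma=(\frac1{s_1},\ldots,\frac1{s_{d-2}},\frac1U-\rho,\rho)$. Taking $\rho=1/T$ gives~\eqref{item:minimum}, and taking $\rho=1/(2U)$ gives~\eqref{item:equal}.

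For~\eqref{item:stability} let $\sigma=(\frac1{s_1},\ldots,\frac1{s_{d-1}},\frac1T)$, and let $D_k\geq0$ be as in Lemma~\ref{lem:majorisation}. Since $b_k\geq\sigma_k-D_k$, it is enough to show that $D_k\leq4\kappa\sigma_k$. If not, choose $\theta$ with $4\kappa<\theta\leq\min\{D_k/\sigma_k,1/6\}$. Lemma~\ref{lem:majorisation} still applies if we subtract $\theta\sigma_k$ from the $k$-th entry of $\sigma$ and add it to the next. As $\sigma_k/\sigma_{k+1}\geq3/2$, we obtain
\[
\textstyle
GT^2/\ell\geq(1-\theta)\left(1+\frac32\theta\right)\geq1+\frac14\theta>1+\kappa,
\]
a contradiction.
\end{proof}

\section{Volume of a Fano polytope}\label{sec:volume}
\begin{notation}\label{notation:setup}
Let $Q\subset M_\R$ be a $\frac1\ell$-lc lattice polytope and let $P:=\ell Q^\vee$. For the moment $P$ need not be a lattice polytope. Set $f(m,x):=\pair{m}{x}+\ell$, so that $f\geq0$ on $Q\times P$. A relation~\eqref{eq:relation} in $Q$ gives the identity
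\begin{equation}\label{eq:identity}
b_1f(m_1,x)+\cdots+b_jf(m_j,x)+rf(m,x)=1\qquad\text{for all }x\in N_\R.
\end{equation}
Let $\bar{x}$ be the centroid of $P$ and define $y(m):=(d+1)f(m,\bar{x})$. This is a positive affine function on $Q$. Fix a triangulation of $\partial Q$ that uses only the vertices of $Q$. The cones over its simplices form a complete fan $\Sigma$. The \emph{multiplicity} of the cone over a simplex with vertices $m_1,\ldots,m_d$ is $\abs{\det(m_1,\ldots,m_d)}$, and a \emph{wall} is the vertex set of a simplex of dimension $d-2$. Let $\lambda$ be a positive integer such that every maximal cone of $\Sigma$ has multiplicity at least $\lambda$. Finally, set
\[
B:=\left(1+\frac1d\right)^{d}\frac{4U^3}{\ell}.
\]
\end{notation}

Suppose that $S=\conv\{m_0,\ldots,m_d\}$ is a $d$-simplex with $\sum b_im_i=\orig$, where the $b_i$ are positive with sum $1/\ell$, and let $\mu:=\abs{\det(m_1,\ldots,m_d)}$. The origin has barycentric coordinates $\ell b_i$ in~$S$. In the coordinates $x_i=f(m_i,x)$, $1\leq i\leq d$, the simplex $\ell S^\vee$ is given by $x_i\geq0$ and $\sum b_ix_i\leq1$. Hence
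\begin{equation}\label{eq:simplex}
\Vol(S)=\frac{\mu}{\ell b_0},\qquad\Vol(\ell S^\vee)=\frac1{\mu b_1\cdots b_d}.
\end{equation}

\begin{lemma}\label{lem:centroid}
Let $m_1,\ldots,m_d\in Q$ be linearly independent. Then
\[
\abs{\det(m_1,\ldots,m_d)}\cdot\Vol(P)\leq y(m_1)\cdots y(m_d),
\]
and the inequality is strict unless $P$ is a simplex.
\end{lemma}

\begin{proof}
The coordinates $x_i=f(m_i,x)/y(m_i)$ identify $P$ with a polytope $K\subset\R_{\geq0}^d$ on which $\sum x_i$ has mean $d/(d+1)$. We must show that $\Vol(K)\leq1$. Write $\Vol(K)=\tau^d$. Among subsets of $\R_{\geq0}^d$ of this volume, the mean of $\sum x_i$ is minimised by the sublevel set $\{\sum x_i\leq\tau\}$, uniquely up to sets of measure zero. The minimum is $\tau d/(d+1)$. Thus $\tau\leq1$, with equality only if $K$ is this simplex.
\end{proof}

\begin{prop}\label{prop:wall}
Suppose that $\lambda\Vol(P)>B$, or that $\lambda\Vol(P)=B$ and $P$ is not a simplex. Then there is a wall $\{m_1,\ldots,m_{d-1}\}$, with linear span $H$, that has the following property. Let $m_+$ and $m_-$ be any vertices of $Q$ on opposite sides of $H$ such that both of the numbers $\lambda_\pm:=\abs{\det(m_1,\ldots,m_{d-1},m_\pm)}$ are at least $\lambda$. Let $m$ be the point where the segment $m_+m_-$ meets $H$. Then:
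\begin{enumerate}
\item\label{item:wall_relation}
There is a relation $b_1m_1+\cdots+b_{d-1}m_{d-1}+rm=\orig$ with $r<b_i$ for all $i$;
\item\label{item:wall_simplex}
$P$ is contained in the simplex $\Delta:=\ell\conv\{m_1,\ldots,m_{d-1},m_+,m_-\}^\vee$, and
\begin{equation}\label{eq:wall_volume}
\Vol(\Delta)=\left(\frac1{\lambda_+}+\frac1{\lambda_-}\right)\frac1{b_1\cdots b_{d-1}r}\leq\left(\frac1{\lambda_+}+\frac1{\lambda_-}\right)\frac{T^2}{\ell}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:centroid} and the hypothesis, for any $n_1,\ldots,n_d\in Q$,
\begin{equation}\label{eq:large}
\abs{\det(n_1,\ldots,n_d)}\geq\lambda\quad\Longrightarrow\quad y(n_1)\cdots y(n_d)>B.
\end{equation}
On the other hand, let $(b_1,\ldots,b_d)$ be admissible with $b_{d-1}=b_d$. The inequality of arithmetic and geometric means and Proposition~\ref{prop:admissible}\eqref{item:equal} give
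\begin{equation}\label{eq:small}
b_1y(n_1)+\cdots+b_dy(n_d)\leq d+1\quad\Longrightarrow\quad y(n_1)\cdots y(n_d)\leq B.
\end{equation}

Let $m_0$ be a point of $Q$ at which $y$ is maximal. Choose a maximal cone of $\Sigma$ containing $-m_0$, spanned by vertices $m_1,\ldots,m_d$. This gives a relation
\[
a_1m_1+\cdots+a_dm_d+a_0m_0=\orig,
\]
and we number the vertices so that $a_1\geq\cdots\geq a_d\geq0$. We claim that $a_0+a_d<a_{d-1}$.

Suppose not. Then there is a positive number $a\geq a_{d-1}$ such that the numbers $b_i:=\max\{a_i,a\}$, $1\leq i\leq d$, have sum $1/\ell$. Note that $b_{d-1}=b_d$. Let $k$ be the number of indices $i\geq1$ with $a_i>a$. For $j\leq k+1$ we have $b_j+\cdots+b_d=1/\ell-\sum_{1\leq i<j}a_i$, and this is at least $1/t_j$ by Lemma~\ref{lem:relation}. Each subsequent tail sum is at least half of the previous one, whereas $t_{j+1}\geq2t_j$. Thus $(b_1,\ldots,b_d)$ is admissible. The choice of $m_0$ and~\eqref{eq:identity} give
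\[
\sum_{i=1}^db_iy(m_i)\leq\sum_{i=1}^da_iy(m_i)+a_0y(m_0)=d+1,
\]
so~\eqref{eq:small} contradicts~\eqref{eq:large}. This proves the claim.

We show that the wall $\{m_1,\ldots,m_{d-1}\}$ has the required property. Define
\[
\Omega:=\Big\{-\sum_{i=1}^{d-1}\gamma_im_i\ \Big|\ \gamma_i>1\text{ for all }i\Big\}\subset H,\qquad Y:=\frac{B}{y(m_1)\cdots y(m_{d-1})}.
\]
Statement~\eqref{item:wall_relation} says that $m\in\Omega$. By the claim, the point $m':=(a_0m_0+a_dm_d)/(a_0+a_d)$ lies in $\Omega$. By~\eqref{eq:large} we have $y>Y$ at $m_d$, $m_+$, and $m_-$, and hence also at $m_0$. Since $y$ is affine, $y>Y$ on the whole segment $m'm\subset Q\cap H$. If $m\notin\Omega$ then this segment contains a point $m''=-\sum\gamma_im_i$ with $\min\gamma_i=1$. The coefficients of the resulting relation between $m_1,\ldots,m_{d-1},m''$ form, after reordering, an admissible sequence whose last two terms are equal. By~\eqref{eq:identity} and~\eqref{eq:small} we get $y(m'')\leq Y$, a contradiction. This proves~\eqref{item:wall_relation}.

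Finally, $rm=b_+m_++b_-m_-$, where $b_\pm:=r\lambda_\mp/(\lambda_++\lambda_-)$. Hence $m_1,\ldots,m_{d-1},m_+,m_-$ are the vertices of a simplex in $Q$ with $\orig$ in its interior. Now~\eqref{item:wall_simplex} follows from~\eqref{eq:simplex} and Proposition~\ref{prop:admissible}\eqref{item:minimum}.
\end{proof}

Every wall lies in two maximal cones of $\Sigma$. We call the two remaining vertices of these cones the \emph{neighbours} of the wall. They can always be taken as $m_\pm$ in Proposition~\ref{prop:wall}.

\begin{cor}\label{cor:dual_volume}
Suppose that $(d,\ell)\neq(2,1),(3,1)$. In the setting of Notation~\ref{notation:setup},
\[
\Vol(P)\leq\frac{2T^2}{\lambda\ell},
\]
and the inequality is strict unless $P$ is a simplex.
\end{cor}

\begin{proof}
The inequality $B\leq2T^2/\ell$ is equivalent to $2(1+1/d)^dU\leq(U+1)^2$. When $d=2$ this reads $9\ell\leq2(\ell+1)^2$, which holds for $\ell\geq2$. When $d\geq3$ it holds because $U\geq6$ and $(1+1/d)^d<3$. A counterexample to the corollary would therefore satisfy the hypothesis of Proposition~\ref{prop:wall}. Taking $m_\pm$ to be the neighbours of the wall, we find that $P\subset\Delta$ and $\Vol(\Delta)\leq2T^2/(\lambda\ell)$. So $P$ is not a counterexample.
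\end{proof}

\begin{remark}\label{rem:degree}
If $Q$ is a Fano polytope then Corollary~\ref{cor:dual_volume} says that $(-K_{X_Q})^d\leq2t_d^2/(\lambda\ell^{d+1})$. The case $\lambda=1$ recovers the degree bounds of~\cite{BKN22,Zou24}. In this language the point $m_0$ computes the stability threshold of $X_Q$, and Lemma~\ref{lem:centroid} is an elementary toric counterpart of the local-to-global volume inequalities of K-stability; see~\cite{BJ20}.
\end{remark}

\subsection{Volume and index}
We now take $P$ to be a lattice polytope.

\begin{definition}
Lattice polytopes $P\subset N_\R$ and $Q\subset M_\R$, each with the origin in its interior, form an \emph{$\ell$-dual pair} if $Q=\ell P^\vee$, or equivalently if $P=\ell Q^\vee$.
\end{definition}

\begin{lemma}\label{lem:dual_pair}
Both members of an $\ell$-dual pair $(P,Q)$ are $\frac1\ell$-lc. If $P$ is a Fano polytope then we can take $\lambda=\ell$ in Notation~\ref{notation:setup}.
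\end{lemma}

\begin{proof}
Let $m\in M$ be such that $\ell m$ lies in the interior of $Q$. For every vertex $v$ of $P$ the integer $\pair{m}{v}$ is greater than $-1$, and so is non-negative. Hence $m=\orig$. The same argument applies to $P$. Each facet of $Q$ lies in a hyperplane $\pair{\,\cdot\,}{v}=-\ell$, where $v$ is a vertex of $P$. If $v$ is primitive then this hyperplane has lattice height $\ell$, and so the determinant of any $d$ lattice points on it is divisible by $\ell$.
\end{proof}

\begin{example}\label{ex:volume}
Let $e_1,\ldots,e_d$ be a basis of $N$ and set
\[
\textstyle
P_{d,\ell}:=\conv\left\{s_1e_1,\ldots,s_{d-1}e_{d-1},\pm\frac T\ell e_d\right\}-\ell(e_1+\cdots+e_{d-1}).
\]
Since $s_1=\ell+1$ and $s_i\equiv T/\ell\equiv1\pmod\ell$, the vertices are primitive. The facets are given by $x_i\geq-\ell$ for $i<d$ and by $\pm x_d+\sum_{i<d}\frac{T}{\ell s_i}x_i\leq1$. Thus $P_{d,\ell}$ is a Fano simplex of Gorenstein index $\ell$ and volume $2T^2/\ell^2$.
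\end{example}

\begin{thm}\label{thm:fano}
Let $P$ be a Fano polytope of dimension $d\geq2$ and Gorenstein index $\ell$, where $(d,\ell)\neq(2,1),(3,1)$. Then $\Vol(P)\leq2t_d^2/\ell^2$, with equality if and only if $P\cong P_{d,\ell}$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:dual_pair} and Corollary~\ref{cor:dual_volume} give the inequality, and show that in the case of equality $P$ is a simplex. By~\cite[Theorem~1.1]{Bau23}, for these values of $(d,\ell)$ there is, up to isomorphism, only one Fano simplex of dimension $d$, Gorenstein index $\ell$, and volume $2t_d^2/\ell^2$. By Example~\ref{ex:volume} it is $P_{d,\ell}$.
\end{proof}

The two excluded cases are covered by the classification of reflexive polytopes~\cite{KS98}, where the maxima are $9$ and $72$. In dimension two we obtain the answer to the question in~\cite[\S4]{KKN10}.

\begin{cor}\label{cor:polygons}
A Fano polygon of Gorenstein index $\ell\geq2$ has volume at most $2(\ell+1)^2$. Up to isomorphism, equality holds only for $\conv\{(1,0),(-\ell,\ell+1),(-\ell,-\ell-1)\}$.
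\end{cor}

\section{Volume product of a dual pair}\label{sec:product}
Throughout this section $(P,Q)$ is an $\ell$-dual pair, $\lambda=1$, and $U\geq42$. Then $B<12U^3/\ell<T^2/(2\ell)$, so Proposition~\ref{prop:wall} applies whenever $\Vol(P)>T^2/(2\ell)$.

\begin{notation}\label{notation:edge}
Suppose that $\Vol(P)>T^2/(2\ell)$. Let $\{m_1,\ldots,m_{d-1}\}$ be the wall given by Proposition~\ref{prop:wall}, let $m_\pm$ be its neighbours, and let $H$, $m$, $b_i$, $r$, and $\Delta$ be as in that proposition. Let $w\in N$ be the primitive vector orthogonal to $H$ with $\pair{m_+}{w}>0$, and let $\pi$ be the projection along $w$, with image lattice $N/\Z w$. The points $m_1,\ldots,m_{d-1},m_\pm$ lie on a facet of $Q$; let $u_\pm$ be the corresponding vertex of $P$. Then
\[
f(m_1,u_\pm)=\cdots=f(m_{d-1},u_\pm)=f(m_\pm,u_\pm)=0.
\]
Thus $u_+$ and $u_-$ are distinct vertices of $\Delta$, and $u_--u_+=Lw$ for some positive integer $L$.
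\end{notation}

\begin{lemma}\label{lem:edge}
With notation as in Notation~\ref{notation:edge}:
\begin{enumerate}
\item\label{item:edge_length}
$r<1/(9U)$ and $L>8\ell\Vol(P)/(9U^2)$;
\item\label{item:edge_projection}
The lattice polytope $\pi(P)$ is $\frac1\ell$-lc;
\item\label{item:edge_range}
$f(n,u_\pm)\leq T(1+\abs{\pair{n}{w}})$ for all $n\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:wall_volume} we have $b_1\cdots b_{d-1}r\leq2/\Vol(P)<4\ell/T^2$. If $r\geq1/(9U)$ then Proposition~\ref{prop:admissible}\eqref{item:rho} bounds this product below by $8\ell/(81U^3)$. This is impossible, because $2(U+1)^2>81U$. So $r<1/(9U)$, and Proposition~\ref{prop:admissible}\eqref{item:rho} with $\rho=r$ gives $b_1\cdots b_{d-1}>8\ell/(9U^2)$. In the coordinates $x_i=f(m_i,x)$, $i<d$, the simplex $\pi(\Delta)$ is given by $x_i\geq0$ and $\sum b_ix_i\leq1$. Hence
\[
\Vol(P)\leq\Vol(\Delta)=L\cdot\Vol(\pi(\Delta))\leq\frac{L}{b_1\cdots b_{d-1}},
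\]
which proves~\eqref{item:edge_length}.

A point of $\ell(N/\Z w)$ in the interior of $\pi(\Delta)$ has coordinates $x_i=\ell(1+z_i)$, where the $z_i$ are non-negative integers with $\sum b_iz_i<r$. Since $r<b_i$ for all $i$, the point is the origin. This proves~\eqref{item:edge_projection}.

Let $x\in P$. Then $-\pi(x)$ lies in a cone spanned by linearly independent vertices of $\pi(P)$. By~\eqref{item:edge_projection} and Lemma~\ref{lem:relation}, the coefficient of $\pi(x)$ in the resulting relation is at least $1/T$. For $n'\in Q\cap H$ the function $f(n',\,\cdot\,)$ descends to a non-negative function on $\pi(P)$. Evaluating it on this relation, as in~\eqref{eq:identity}, gives $f(n',x)\leq T$.

Now let $n\in Q$ and suppose that $\pair{n}{w}=-c\leq0$; the other case is symmetric. Then $f(n,u_-)\leq f(n,u_+)$. Set $c_+:=\pair{m_+}{w}\geq1$ and $n':=(c_+n+cm_+)/(c+c_+)\in Q\cap H$. Since $f(m_+,u_+)=0$ we have $f(n,u_+)=(1+c/c_+)f(n',u_+)\leq T(1+c)$. This proves~\eqref{item:edge_range}.
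\end{proof}

If also $\Vol(Q)>T^2/(2\ell)$ then we can exchange the roles of $P$ and $Q$. We write $w^*\in M$, $\pi^*$, $u^*_\pm\in Q$, and $L^*$ for the objects that result.

\begin{prop}\label{prop:transverse}
Suppose that $\Vol(P)\Vol(Q)>T^4/\ell^2$. Then both volumes exceed $T^2/(2\ell)$, and $\pair{w^*}{w}\neq0$.
\end{prop}

\begin{proof}
The first statement holds because each volume is at most $2T^2/\ell$, by Corollary~\ref{cor:dual_volume}. By symmetry we may assume that $\Vol(P)>T^2/\ell$. Then~\eqref{eq:wall_volume} shows that one of $\lambda_\pm$ equals one, and so $m_1,\ldots,m_{d-1}$ is a basis of $H\cap M$.

Suppose that $\pair{w^*}{w}=0$. Then the integers $c:=\vert\pair{u^*_\pm}{w}\vert$ and $c^*:=\abs{\pair{w^*}{u_\pm}}$ do not depend on the choice of sign. We claim that $c\geq1$ and $c^*\geq2$. Since $w^*\in H$, one of $\pm w^*$ can be written as $\sum\alpha_im_i$ with $\ell\sum\alpha_i=c^*$. For any real number $\theta$,
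\[
\sum_{i=1}^{d-1}(b_i-\theta\alpha_i)\,\pi^*(m_i)+r\,\pi^*(m)=\orig,
\]
and the coefficients have sum $(1-\theta c^*)/\ell$. Choose $\theta$ so that all the coefficients are non-negative and one of them, say the $k$-th, vanishes. Then $\alpha_k\neq0$, so the vectors $\pi^*(m_i)$, $i\neq k$, are linearly independent. Dividing by $1-\theta c^*>0$ gives a relation of length $d-2$ in $\pi^*(Q)$, and this polytope is $\frac1\ell$-lc by Lemma~\ref{lem:edge}\eqref{item:edge_projection}. Lemmas~\ref{lem:relation} and~\ref{lem:edge}\eqref{item:edge_length} now give
\[
1-\theta c^*\leq Ur<1/9.
\]
In particular $c^*\geq1$ and $\theta>0$. The same argument with $P$ and $Q$ exchanged shows that $c\geq1$. The $\alpha_i$ are integers with positive sum, so some $\alpha_i\geq1$, and for this index $\theta\leq b_i\leq1/s_1\leq1/2$. Hence $c^*>16/9$, which proves the claim.

Consider the four non-negative numbers $f(n,u)$, where $n\in\{u^*_+,u^*_-\}$ and $u\in\{u_+,u_-\}$. Changing $u$ alters the value by $\pm Lc$, with a sign that does not depend on $n$, and changing $n$ alters it by $\pm L^*c^*$. So the largest of the four is at least $Lc+L^*c^*$. By Lemma~\ref{lem:edge}\eqref{item:edge_length} we have $LL^*>(8T/9)^2$. Applying Lemma~\ref{lem:edge}\eqref{item:edge_range} to both $P$ and $Q$, we obtain
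\[
\textstyle
\frac{16}9T\sqrt{cc^*}<Lc+L^*c^*\leq T(1+\min\{c,c^*\}).
\]
This fails when $c=1$, since $\frac{16}9\sqrt2>2$. It also fails when $\min\{c,c^*\}\geq2$, since $\frac{16}9k>1+k$ for all $k\geq2$.
\end{proof}

\begin{example}\label{ex:product}
Let $S_{d,\ell}:=\conv\{\orig,s_1e_1,\ldots,s_de_d\}-\ell(e_1+\cdots+e_d)$. By~\eqref{eq:sylvester}, the vertices of $\ell S_{d,\ell}^\vee$ are the dual basis vectors $e_i^*$ and the lattice point $-\sum_i(t_{d+1}/s_i)e_i^*$. These two simplices form an $\ell$-dual pair, and each has volume $t_{d+1}/\ell$.
\end{example}

\begin{thm}\label{thm:product}
Let $P$ be a $d$-dimensional lattice polytope, with the origin in its interior, such that $\ell P^\vee$ is a lattice polytope. Suppose that $t_{d-1}\geq42$, as is the case whenever $d\geq5$. Then
\[
\Vol(P)\Vol(P^\vee)\leq\frac{t_{d+1}^2}{\ell^{d+2}},
\]
with equality if and only if $P\cong S_{d,\ell}$.
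\end{thm}

\begin{proof}
Set $Q:=\ell P^\vee$, $\xi:=\ell\Vol(P)/T^2$, and $\xi^*:=\ell\Vol(Q)/T^2$. The inequality to be proved is $\xi\xi^*\leq(1+1/T)^2$. We assume that
\[
\xi\xi^*\geq(1+1/T)^2\qquad\text{and}\qquad\xi\geq\xi^*,
\]
and prove that $P\cong S_{d,\ell}$. This is sufficient, since Example~\ref{ex:product} then gives $\xi=\xi^*=1+1/T$, so that the conclusion applies to $Q$ as well.

We first improve the enclosing simplex. By Proposition~\ref{prop:transverse}, the width of $Q$ with respect to $w$ is at least $\vert\pair{u^*_+-u^*_-}{w}\vert\geq L^*$. Keep the wall $\{m_1,\ldots,m_{d-1}\}$, but now apply Proposition~\ref{prop:wall} to vertices $m_+$ and $m_-$ of $Q$ at which $w$ is maximal and minimal. Then $\lambda_++\lambda_-\geq L^*$. Since $\xi>1$, \eqref{eq:wall_volume} shows that one of $\lambda_\pm$ equals one. Changing signs if necessary, let $\lambda_-=1$, and put $h:=\lambda_+$. Every vertex of $Q$ on the negative side of $H$ now minimises $w$, so we may take $m_-$ to be the neighbour of the wall on that side. By~\eqref{eq:wall_volume} we have $\xi\leq1+1/h$, hence $\xi^*>h/(h+1)$. Lemma~\ref{lem:edge}\eqref{item:edge_length} gives $h+1\geq L^*>\frac89(U+1)^2\xi^*$, and therefore
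\[
h+3\geq\frac{(h+1)^2}h>\frac89(U+1)^2=\frac89(T+U+1).
\]
It follows that
\begin{equation}\label{eq:h_large}
h>\frac{8T}9\qquad\text{and}\qquad\Vol(Q)>\frac T\ell(T-2).
\end{equation}
Let $b_1\geq\cdots\geq b_{d-1}>r$ be the coefficients given by Proposition~\ref{prop:wall} for this choice of $m_\pm$, renumbering the wall if necessary. As $\xi\geq1+1/T$, \eqref{eq:wall_volume} and~\eqref{eq:h_large} give
\[
b_1\cdots b_{d-1}r\leq\frac{1+1/h}{1+1/T}\cdot\frac{\ell}{T^2}\leq\left(1+\frac1{8T}\right)\frac\ell{T^2}.
\]
By Proposition~\ref{prop:admissible}\eqref{item:stability} we have $b_i\geq\left(1-\frac1{2T}\right)/s_i$ for all $i<d$.

Next we locate some vertices of $P$. Since $\lambda_-=1$, the affine coordinates $x_i:=f(m_i,x)$, $i<d$, and $x_d:=f(m_-,x)$ identify $N$ with $\Z^d$. We use these coordinates for the rest of the proof. The origin of $N$ becomes $o:=(\ell,\ldots,\ell)$, and the vertex $u_-$ of $P$ becomes $(0,\ldots,0)$. On $P$ we have $x_i\geq0$ for all $i$, and~\eqref{eq:identity} gives $\sum_{i<d}b_ix_i+\frac{rh}{h+1}x_d\leq1$. For $1\leq k\leq d$ define
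\[
g_k(x):=t_k\Big(1-\sum_{i<k}\frac{x_i}{s_i}\Big),
\]
and write $g:=g_d$. Each $g_k$ is integer-valued on $\Z^d$, is at most $t_k$ on $P$, and takes the value $\ell$ at $o$. The lower bounds on the $b_i$, together with $r\geq1/T$, show that on $P$
\[
\frac h{h+1}\,x_d\leq\left(1-\frac1{2T}\right)g(x)+\frac12.
\]
Thus every lattice point $x$ of $P$ satisfies $g(x)\geq0$ and $x_d-g(x)\leq\frac12+\frac{x_d}{h+1}$. In particular
\begin{equation}\label{eq:lattice_points}
g(x)=0\ \Longrightarrow\ x_d=0,\qquad\qquad x_d>g(x)\ \Longrightarrow\ x_d\geq\frac{h+1}2>\frac{4T}9.
\end{equation}
For each $k\leq d$ the non-constant affine function $x_k-g_k$ vanishes at the interior point $o$, and so is positive at some vertex $x$ of $P$. Suppose that $k<d$. The inequality $g(x)\geq0$ implies that $x_k\leq g_k(x)+g_k(x)/t_k$. By integrality we must have $g_k(x)=t_k$ and $x_k=s_k$. It follows that $x_i=0$ for the other indices $i<d$ and that $g(x)=0$, so $x_d=0$ by~\eqref{eq:lattice_points}. Hence $s_1e_1,\ldots,s_{d-1}e_{d-1}$ are vertices of $P$.

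Now let $z$ be any vertex of $P$ with $\delta:=z_d-g(z)\geq1$; the case $k=d$ shows that one exists. Set $a:=z_1+\cdots+z_{d-1}$. Since $T/s_i\geq U$ for $i<d$, we have $0\leq g(z)\leq T-aU$. Together with~\eqref{eq:lattice_points} this gives $a\leq U+1<z_d/2$. The simplex
\[
S:=\conv\{u_-,s_1e_1,\ldots,s_{d-1}e_{d-1},z\}\subset P
\]
has volume $z_dT/\ell$. The barycentric coordinates of $o$ with respect to $u_-$, $s_ie_i$, and $z$ are $\ell$ times
\[
\frac{\delta}{Tz_d},\qquad\frac1{s_i}\Big(1-\frac{z_i}{z_d}\Big),\qquad\text{and}\qquad\frac1{z_d},
\]
and these are all positive. So $Q\subset\ell S^\vee$, where the dual is taken with respect to $o$. By~\eqref{eq:simplex},
\begin{equation}\label{eq:inner}
\Vol(Q)\leq\Vol(\ell S^\vee)=\frac T\ell\cdot\frac{z_d}{\delta}\prod_{i<d}\Big(1-\frac{z_i}{z_d}\Big)^{-1}.
\end{equation}
The product is at most $(1-a/z_d)^{-1}\leq1+2a/z_d$, and $z_d/\delta\leq1+g(z)$. Therefore
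\[
\Vol(Q)\leq\frac T\ell\big(1+g(z)+2a\big)\leq\frac T\ell\big(T+1-a(U-2)\big).
\]
Comparing this with~\eqref{eq:h_large} we see that $a=0$, so $z=(T+\delta)e_d$.

The $x_d$-axis contains at most one vertex of $P$ other than $u_-$. Hence every vertex $x\neq z$ of $P$ satisfies $x_d\leq g(x)$, and so lies in $S$. Thus $P=S$, and~\eqref{eq:inner} gives
\[
\xi=\frac{T+\delta}T,\qquad\xi\xi^*=\frac{(T+\delta)^2}{\delta T^2}.
\]
Since $\xi\leq2$ we have $\delta\leq T$, and $(T+\delta)^2/\delta$ is strictly decreasing for $1\leq\delta\leq T$. Our assumption on $\xi\xi^*$ therefore forces $\delta=1$. Then $z=s_de_d$, and $P\cong S_{d,\ell}$.
\end{proof}

\begin{cor}\label{cor:reflexive}
Let $X$ be a Gorenstein toric Fano variety of dimension $d\geq5$, and let $(s_i)_{i\geq1}=(2,3,7,43,\ldots)$ be the Sylvester sequence. Then the degree and the stringy Euler number of $X$ satisfy
\[
(-K_X)^d\cdot e_{\mathrm{str}}(X)\leq(s_{d+1}-1)^2,
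\]
with equality if and only if $X\cong\mathbb{P}\big(1,\frac{s_{d+1}-1}{s_1},\ldots,\frac{s_{d+1}-1}{s_d}\big)$.
\end{cor}

\begin{proof}
This is the case $\ell=1$ of Theorem~\ref{thm:product}. By uniqueness $S_{d,1}\cong S_{d,1}^\vee$, and Example~\ref{ex:product} shows that the spanning fan of $S_{d,1}^\vee$ defines the given weighted projective space.
\end{proof}

\begin{remark}
The hypothesis $t_{d-1}\geq42$ also holds when $d=4$ and $\ell\geq2$, when $d=3$ and $\ell\geq6$, and when $d=2$ and $\ell\geq42$. Our proof of Theorem~\ref{thm:product} does not cover the finitely many remaining pairs $(d,\ell)$.
\end{remark}

\end{document}
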